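\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lb}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Overlap determinants]{Overlap determinants with a Fisher--Hartwig singularity:
the exact exponent in Anderson's orthogonality catastrophe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Anderson's formula for the overlap of the free and the perturbed Fermi sea in a large
ball, with a nonzero constant factor, for bounded radial potentials of compact support and of
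any sign and strength. We also find the exponents for amplitudes with added or removed particles.
\end{abstract}

\maketitle

Let $V(r)$ be a bounded real function on $(0,\infty)$ which vanishes for $r>R$ and is not zero
almost everywhere. For $\nu=-\frac12,0,\frac12,1,\dots$ and $z\in\mathbb C$, let $\psi(r,z)$ be the
solution of
\be\label{eq}
-\psi''+\frac{\nu^2-1/4}{r^2}\,\psi+V\psi=z\psi,\qquad
\psi(r,z)=r^{\nu+1/2}\bigl(1+O(r^2)\bigr),\quad r\to0,
\ee
and let $\phi(r,z)$ be the same solution for the zero potential. For $L>R$, denote by
$\lb_1<\lb_2<\cdots$ and $\mu_1<\mu_2<\cdots$ the zeros of $\phi(L,\cdot)$ and $\psi(L,\cdot)$.
These are the Dirichlet eigenvalues on $(0,L)$, with eigenfunctions $\phi_j=\phi(\cdot,\lb_j)$ and
$\psi_k=\psi(\cdot,\mu_k)$. Our subject is the overlap determinant
\be\label{S}
S_N=\left|\det\left(\frac{\langle\phi_j,\psi_k\rangle}{\|\phi_j\|\,\|\psi_k\|}\right)_{j,k=1}^N\right|,
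\ee
with scalar products in $L^2(0,L)$, when $N$ and $L$ tend to infinity together.

For $t>0$ and $r\ge R$, the solution $\psi(r,t)$ is a positive multiple of
\be\label{phase}
\sqrt r\,\bigl(J_\nu(r\sqrt t)\cos\delta(t)-Y_\nu(r\sqrt t)\sin\delta(t)\bigr).
\ee
We fix the branch of the phase shift $\delta(t)$ by continuity along the potentials $gV$,
$0\le g\le1$, starting from $\delta=0$. Thus $\delta$ is a real number and is not reduced modulo $\pi$.

The determinants (\ref{S}) describe a Fermi gas in the ball $|x|<L$ of $\mathbb R^d$ with a
Dirichlet wall. The spherical harmonics of degree $\ell$ form a space of dimension $d_\ell$. On each
of these $d_\ell$ channels, $-\Delta+V(|x|)$ reduces to (\ref{eq}) with $\nu=\ell+d/2-1$, and we
write $\delta_\ell$ for the phase shift. (For $d=1$, the values $\ell=0,1$ label the even and the odd
functions.) Fix a Fermi energy $E>0$. Let $\Phi$ be the state in which all levels of $-\Delta$ up to
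$E$ are filled, so that a channel of degree $\ell$ holds $N_\ell=\#\{j:\lb_j\le E\}$ particles. Let
$\Psi$ be the lowest state of the perturbed gas with the same number of particles in every channel.
Then
\[
|\langle\Phi,\Psi\rangle|=\prod_\ell S_{N_\ell}^{\,d_\ell}.
\]

In 1967 Anderson \cite{A1,A2} argued that this overlap decays like a power of $L$, with an exponent
given by the squares of the phase shifts. Rigorous results have mostly been upper bounds: see Gebert,
K\"uttler and M\"uller \cite{GKM}, the same authors with Otte \cite{GKMO}, and Frank and Pushnitski
\cite{FP}. For weak potentials in one dimension, K\"uttler, Otte and Spitzer \cite{KOS} proved upper
and lower bounds with different exponents. The exact exponent was found in two solvable models, a
point interaction (Gebert \cite{G}) and a magnetic flux (Kn\"orr, Otte and Spitzer \cite{KnOS}). To our
knowledge, it has not been established for any potential of the class considered here. We prove

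\begin{theorem}\label{main}
Let $d\ge1$ and $E>0$. There is a constant $0<C<\infty$ such that, as $L\to\infty$,
\be\label{And}
|\langle\Phi,\Psi\rangle|^2=C\,L^{-\gamma}(1+o(1)),\qquad
\gamma=\frac1{\pi^2}\sum_\ell d_\ell\,\delta_\ell(E)^2 .
\ee
\end{theorem}

\begin{remark}
The upper bound of \cite{GKMO} is proved for $V\ge0$, for almost every $E$, and along subsequences
of $L$. In the radial case its exponent is
$\sum_\ell d_\ell\operatorname{dist}(\delta_\ell(E)/\pi,\mathbb Z)^2$. This equals $\gamma$ if and only if
all $|\delta_\ell(E)|\le\pi/2$. The same discrepancy was observed in \cite{G} for the point
interaction.
\end{remark}

\begin{remark}
The number of particles in each channel is conserved. Hence either $\Psi$ is a ground state of the
perturbed gas with the given total number of particles, and (\ref{And}) is the squared norm of the
projection of $\Phi$ on the space of these ground states, or that projection is zero. For $d=1$ the
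first alternative always holds, since even and odd levels alternate. We do not treat potentials that are
not radial or that have unbounded support.
\end{remark}

Near the Fermi level, the matrix in (\ref{S}) is close, up to signs of rows and columns, to the
Toeplitz matrix whose symbol is a pure Fisher--Hartwig jump with parameter $\beta=\delta(E)/\pi$.
For $\beta\notin\mathbb Z$ the determinant of that matrix satisfies (see \cite[Theorem 1]{DIK} and the
remark following it)
\be\label{FH}
D_M=\det\left(\frac{\sin\pi\beta}{\pi(\beta-j+k)}\right)_{j,k=1}^M
=G(1+\beta)G(1-\beta)M^{-\beta^2}(1+o(1)),
\ee
where $G$ is Barnes' function. The known upper bounds see $\beta$ only modulo $1$. In their proof of
the Basor--Tracy conjecture, Deift, Its and Krasovsky \cite{DIK} treat all integer shifts of the jump
parameters (``representations'') together, and control a shift by a determinant built from derivatives
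at the origin. We adopt this point of view. Here a shift $\beta\to\beta-n$ adds $n$ particles at $r=0$.

For $n\in\mathbb Z$, take the $N\times(N+n)$ matrix $(\langle\phi_j,\psi_k\rangle)$ and complete it
to a square matrix $\cA$ as follows. If $n>0$, add the rows $(\mu_k^\alpha)_k$, $0\le\alpha<n$. If
$n<0$, add the columns $(\lb_j^\alpha)_j$, $0\le\alpha<-n$. Set
\[
S_{N,n}=|\det\cA|\prod_{j\le N}\|\phi_j\|^{-1}\prod_{k\le N+n}\|\psi_k\|^{-1},
\]
so that $S_{N,0}=S_N$.

\begin{theorem}\label{chan}
Fix $\nu$, $E>0$ and $n\in\mathbb Z$. There is a constant $0<C_n<\infty$ such that, if
$L\to\infty$ and $\lb_N=E+O(1/L)$, then
\[
S_{N,n}^2=C_n\,L^{-(\delta(E)/\pi-n)^2}(1+o(1)).
\]
\end{theorem}

\begin{remark}
The case $\nu=1/2$ covers all bounded potentials of compact support on the half-line. No energy is
excluded. In particular, $\delta(E)/\pi$ may be an integer, although (\ref{FH}) then degenerates.
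\end{remark}

\begin{example}
Let $d=3$. Let $\Psi'$ be obtained from $\Psi$ by filling one more level with $\ell=0$, and let
$a^*(0)$ create a particle at the origin. In this channel, the normalized eigenfunctions take the values
$(4\pi)^{-1/2}\|\psi_k\|^{-1}$ at the origin. Hence Theorems \ref{main} and \ref{chan} give
\[
|\langle\Psi',a^*(0)\Phi\rangle|^2=C'L^{-\gamma-1+2\delta_0(E)/\pi}(1+o(1)),\qquad C'>0.
\]
This is the finite-volume form of the X-ray edge exponent predicted by Mahan \cite{M} and by
Nozi\`eres and De Dominicis \cite{ND}.
\end{example}

The proof resembles in outline that of \cite{DIK}. We pass to a convenient representation, take out a factor
with Fisher--Hartwig asymptotics, and show that the remaining determinant has the expected order.
Riemann--Hilbert analysis is not needed. The use of a Cauchy determinant goes back to \cite{A2}, and
the contour integral form of the remainder is modelled on form factor calculations such as
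\cite{KKMST}. The remainder converges to a Fredholm determinant, and the main point is that this limit
is never zero. We deduce this from a classical sign property of Sturm--Liouville eigenfunctions
\cite{GK}.

\medskip

We begin with Theorem \ref{chan}. The definition of $S_{N,n}$ is symmetric in the two operators.
Accordingly, let $V_1,V_2$ be the potentials $0,V$ in either order. From now on
$\phi,\lb_j,\delta_1,N_1$ refer to $V_1$, while $\psi,\mu_k,\delta_2,N_2$ refer to $V_2$. Here $N_1,N_2$
are the numbers of occupied levels, and $n=N_2-N_1$. Put
\[
\beta=\frac{\delta_2(E)-\delta_1(E)}\pi-n .
\]
Exchanging the operators changes the sign of $\beta$.

The function $u=r^{-\nu-1/2}\psi$ solves
\be\label{Volt}
u(r,z)=1+\int_0^r\rho^{-2\nu-1}\int_0^\rho s^{2\nu+1}(V_2(s)-z)u(s,z)\,ds\,d\rho,
\ee
and likewise for $\phi$. Iteration shows that $\phi$ and $\psi$ are entire in $z$ of order at most
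$1/2$. Define
\[
F(t,s)=\int_0^R(V_2-V_1)(r)\,\phi(r,t)\psi(r,s)\,dr,\qquad F(z)=F(z,z).
\]
These entire functions do not depend on $L$. Green's formula gives
\begin{gather}
F(z)=\phi(r,z)\psi'(r,z)-\phi'(r,z)\psi(r,z),\qquad r\ge R,\label{Wr}\\
(\mu_k-\lb_j)\langle\phi_j,\psi_k\rangle=F(\lb_j,\mu_k),\qquad
\|\psi_k\|^2=\psi'(L,\mu_k)\,\partial_z\psi(L,\mu_k),\label{Green}
\end{gather}
and a similar expression for $\|\phi_j\|^2$.

We have $F\not\equiv0$. Otherwise, by (\ref{Wr}), the two operators on $(0,R)$ would have the same
spectra for both the Dirichlet and the Neumann condition at $R$. These two spectra determine the
potential, by Borg's theorem and its version for Bessel operators \cite{KST}. A real zero of $F$ is an
eigenvalue of one of the operators for only countably many $L$. Since $S_{N,n}$ is continuous in $L$ for
fixed $N$, we may and do exclude these $L$. Then $F(\lb_j)\ne0$, $F(\mu_k)\neq0$, and
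$\lb_j\ne\mu_k$ for all $j,k$.

Fix $z_*<-\|V\|_\infty$ with $F(z_*)\ne0$, and a positively oriented circle $\Sigma$ enclosing
$[z_*,E+1]$. For large $L$ this interval contains all occupied levels. Set
\[
p(z)=\prod_{j\le N_1}(z-\lb_j),\qquad q(z)=\prod_{k\le N_2}(z-\mu_k),\qquad
\om=\frac qp,\qquad \Om(z)=\frac{\psi(L,z)}{\phi(L,z)\,\om(z)}.
\]
The zeros and poles of $\Om$ are the unoccupied levels. Let $\sigma_L$ be the real measure with masses
\be\label{sig}
\sigma_k=\frac{\Om(\mu_k)}{\|\psi_k\|^2}=\frac{p(\mu_k)}{F(\mu_k)q'(\mu_k)}
\ee
at the points $\mu_k$, $k\le N_2$. The second expression follows from (\ref{Wr}) and (\ref{Green}).

For a bounded real function $w$ supported in $[R,R+1]$, let $\cA_w$ be the matrix $\cA$ with
$\langle\phi_j,\psi_k\rangle$ replaced by $\langle\phi_j,(1+w)\psi_k\rangle$. Let $K_{L,w}$ be the
integral operator with respect to $\sigma_L$ with kernel
\be\label{K}
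K_{L,w}(\mu,\mu')=\frac1{2\pi i}\oint_\Sigma\frac{\om(t)}{t-\mu}
\left(\frac{1-F(t,\mu')}{t-\mu'}+\int w(r)\phi(r,t)\psi(r,\mu')\,dr\right)dt .
\ee
We write $K_L=K_{L,0}$.

\begin{lemma}\label{exact}
We have $\det\cA_w=\det\cM\,\det(I+K_{L,w})$, where $\cM$ is an invertible real matrix independent
of $w$. Moreover,
\be\label{fact}
S_{N,n}^2=\cP\,\det(I+K_L)^2,\qquad
\cP=\prod_{k\le N_2}\left|\frac{F(\mu_k)}{\Om(\mu_k)}\right|\,
\prod_{j\le N_1}\left|\frac{\Om(\lb_j)}{F(\lb_j)}\right| .
\ee
\end{lemma}

\begin{proof}
Obtain $\cM$ from $\cA$ by replacing $\langle\phi_j,\psi_k\rangle$ with $F(\mu_k)/(\mu_k-\lb_j)$
and, if $n>0$, the entries $\mu_k^\alpha$ with $F(\mu_k)\mu_k^\alpha$. Cauchy's determinant formula, in
its version bordered by powers, gives
\be\label{detM}
(\det\cM)^2=\prod_{j\le N_1}|p'(\lb_j)|\prod_{k\le N_2}
\frac{|q'(\mu_k)|\,F(\mu_k)^2}{p(\mu_k)^2}\ne0 .
\ee
In the first $N_2$ columns, each row of $\cM$ has the form $(F(\mu_k)Q(\mu_k))_k$, where
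$Q(t)=1/(t-\lb_j)$ or $Q(t)=t^\alpha$. By (\ref{sig}) and partial fractions,
\be\label{pf}
\sum_{k\le N_2}\frac{F(\mu_k)Q(\mu_k)\sigma_k}{t-\mu_k}=\frac{Q(t)}{\om(t)}-T(t),
\ee
where $T$ is the polynomial part of $Q/\om$.

If $n\ge0$, then $T=0$, and so
\[
\sum_k F(\mu_k)Q(\mu_k)\sigma_kK_{L,w}(\mu_k,\mu')=
\frac1{2\pi i}\oint_\Sigma Q(t)\left(\frac{1-F(t,\mu')}{t-\mu'}
+\int w\,\phi(r,t)\psi(r,\mu')\,dr\right)dt .
\]
For the two kinds of rows, the right-hand side equals
\[
\frac{F(\lb_j,\mu')-F(\mu')}{\mu'-\lb_j}+\int w\,\phi_j\,\psi(r,\mu')\,dr
\qquad\text{and}\qquad (1-F(\mu'))(\mu')^\alpha ,
\]
respectively. At $\mu'=\mu_{k'}$ these are the entries of $\cA_w-\cM$, by (\ref{Green}). Thus
$\cA_w=\cM\bigl(I+(\sigma_kK_{L,w}(\mu_k,\mu_{k'}))_{k,k'}\bigr)$.

If $n<0$, the coefficients of $T$ are polynomials in $\lb_j$ of degree less than $|n|$, the same for
all $j$. The identity above then holds up to combinations of the added columns, which are common to
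$\cA_w$ and $\cM$. This does not affect the determinants, and the first claim follows.

To get (\ref{fact}), divide (\ref{detM}) by the squared norms. Then use (\ref{sig}), its counterpart
$\|\phi_j\|^{-2}=|\Om(\lb_j)q(\lb_j)/(F(\lb_j)p'(\lb_j))|$, and
$\prod_k|p(\mu_k)|=\prod_j|q(\lb_j)|$.
\end{proof}

To take the limit in (\ref{fact}) we need to locate the eigenvalues. Let $\theta(x)$ be the continuous
argument of $-Y_\nu(x)+iJ_\nu(x)$ with $\theta(0+)\in[0,\pi)$. For fixed $\nu$ we have
$\theta'(x)=2/(\pi x(J_\nu^2+Y_\nu^2))=1+O(x^{-2})$. For $\nu\ge1/2$ we also have \cite[\S13.74]{W}
\be\label{theta}
\theta'(x)\le1\quad(x>0),\qquad \theta'(x)\ge\sqrt{1-\nu^2/x^2}\quad(x>\nu).
\ee
By Sturm's oscillation theorem and continuity in the coupling $g$,
\be\label{count}
\#\{j:\lb_j\le t\}=\bigl\lfloor(\theta(L\sqrt t)+\delta_1(t))/\pi\bigr\rfloor,\qquad t>0,
\ee
and likewise for the $\mu_k$.

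The function $\xi_L(t)=\#\{k:\mu_k\le t\}-\#\{j:\lb_j\le t\}$ is bounded uniformly in $t$, $L$ and
$\nu$. Indeed, an additional Dirichlet condition at $R$ changes each count by at most $1$. On $(0,R)$,
the potential moves each eigenvalue by at most $\|V\|_\infty$, while the spacing of the free
eigenvalues is bounded below. As $L\to\infty$, the functions $\xi_L$ converge weak-$*$ in
$L^\infty(\mathbb R)$ to a function $\xi$. For $t<0$ this follows from monotonicity in $L$. For $t>0$ it
follows from (\ref{count}), which also gives $\xi=(\delta_2-\delta_1)/\pi$ there.

We now change the representation. Number the levels from the Fermi level, writing $\lb_a$ for
$\lb_{N_1+a}$ and $\mu_a$ for $\mu_{N_2+a}$. Extend the shorter of the two lists of occupied levels
downwards by $|n|$ copies of $z_*$. The letters $a,b$ always refer to this numbering, and the occupied
levels are those with $a\le0$. The limiting difference of the counting functions becomes
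\[
\zeta=\xi-n\,\mathbf 1_{[z_*,\infty)},\qquad \zeta(E)=\beta .
\]
Put $\cN(t)=(\theta(L\sqrt t)+\delta_1(t))/\pi-N_1$ and $\Lambda=L/(2\pi\sqrt E)$. In a fixed
neighborhood of $E$, the function $\zeta$ is analytic and
\be\label{loc}
\cN(\lb_a)=a,\qquad \cN(\mu_a)=a-\zeta(\mu_a),\qquad
\cN'(t)=\Lambda\bigl(1+O(|t-E|+1/L)\bigr).
\ee
Take a small $\eta>0$ and let $M=\lfloor\eta\Lambda\rfloor$. We call an index $a$ \emph{near} if
$-M<a\le M$, and \emph{far} otherwise. For a set $A$ of consecutive indices, let
\[
\zeta_A(t)=\sum_{a\in A}\bigl(\mathbf 1_{t\ge\mu_a}-\mathbf 1_{t\ge\lb_a}\bigr),
\qquad\text{so that}\qquad
\sum_{a\in A}\bigl(f(\lb_a)-f(\mu_a)\bigr)=\int f'\zeta_A\,dt .
\]
Both lists are nondecreasing, so the nonzero terms in $\zeta_A(t)$ have the same sign, and
$|\zeta_A|\le|\xi_L|+|n|$. Suppose that the ends of $A$ are among $-M$, $0$, $M$ (up to a bounded shift)
and the ends of the lists. Then (\ref{loc}) shows that $\zeta_A$ converges weak-$*$ to the restriction of
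$\zeta$ to the corresponding interval of energies.

With $z_\circ=z_*-1$, Hadamard's factorization theorem gives
\be\label{Had}
\om(z)=(z-z_*)^n\prod_{a\le0}\frac{z-\mu_a}{z-\lb_a},\qquad
\Om(z)=\Om(z_\circ)\prod_{b\ge1}\frac{(\mu_b-z)(\lb_b-z_\circ)}{(\lb_b-z)(\mu_b-z_\circ)} .
\ee
In the next two lemmas we order the operators so that $\beta\ge0$.

\begin{lemma}\label{conv}
Let $\beta\ge0$. As $L\to\infty$, the function $\om$ converges locally uniformly off $[z_*,E]$ to
\[
\om_\infty(z)=(z-z_*)^n\exp\int_{z_*}^E\frac{\zeta(s)}{z-s}\,ds .
\]
The function $\Om$ converges locally uniformly on $[z_\circ,E)$ to a continuous function without zeros.
The measures $\sigma_L$ have bounded total variation and converge weakly to a finite measure $\sigma$
of constant sign on $[z_*,E]$. For each $w$,
\[
\det(I+K_{L,w})\to\det(I+K_w),
\]
where $K_w$ acts with respect to $\sigma$ and has the kernel (\ref{K}) with $\om_\infty$ in place of
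$\om$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{Had}) and the convergence of $\zeta_{\{a\le0\}}$. By (\ref{Volt}),
the solutions $\phi(r,z_\circ)$ and $\psi(r,z_\circ)$ are positive and grow exponentially. For $r\ge R$
we have $(\psi/\phi)'=F/\phi^2$ and $(\phi/\psi)'=-F/\psi^2$. Hence $\psi(L,z_\circ)/\phi(L,z_\circ)$
has a finite nonzero limit, and so does $\Om(z_\circ)$. The second claim now follows from
\[
\ln\frac{\Om(z)}{\Om(z_\circ)}=\int\zeta_{\{b\ge1\}}(t)\left(\frac1{z-t}-\frac1{z_\circ-t}\right)dt .
\]

Next we show that $\Om$ is uniformly bounded on $[z_\circ,\mu_0]$. The same integral representation
bounds the far factors in (\ref{Had}), and also the product of the $(\lb_b-z_\circ)/(\mu_b-z_\circ)$
over near $b$. For $1\le b\le M$, since $\beta\ge0$, we have $\zeta(\mu_b)\ge-Cb/L$. By (\ref{loc}),
$\mu_b-\lb_b\le Cb/L^2$ and $\lb_b-\mu_0\ge cb/L$. Therefore
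\[
0<\frac{\mu_b-z}{\lb_b-z}\le1+\frac CL,\qquad z\le\mu_0,
\]
and there are only $O(L)$ such factors.

The spectral measure with masses $\|\psi_k\|^{-2}$ at all the $\mu_k$ converges vaguely to the spectral
measure of the operator on the half-line. The latter has no atom at $E>0$. Together with the
properties of $\Om$, this proves the claim on $\sigma_L$. Finally, the kernels converge uniformly on
$[z_*,E+1]^2$. Hence the Fredholm series converge term by term, and they are dominated by
Hadamard's inequality.
\end{proof}

\begin{lemma}\label{prod}
Let $\beta\ge0$. Then $L^{\beta^2}\cP$ tends to a finite positive limit.
\end{lemma}

\begin{proof}
By (\ref{Had}), $\cP=|F(z_*)/\Om(z_*)|^n\,\Pi\,\cF$, where
\[
\cF=\prod_{a\le0}\left|\frac{F(\mu_a)}{F(\lb_a)}\right|,\qquad
\Pi=\prod_{a\le0<b}|\pi_{ab}|,
\]
\[
\pi_{ab}=\frac{(\mu_b-\lb_a)(\lb_b-\mu_a)}{(\lb_b-\lb_a)(\mu_b-\mu_a)}
=1-\frac{(\lb_a-\mu_a)(\lb_b-\mu_b)}{(\lb_b-\lb_a)(\mu_b-\mu_a)} .
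\]
The factor $|F(z_*)/\Om(z_*)|^n$ has a positive limit by Lemma \ref{conv}.

Suppose that $a$ or $b$ is far. Then
\be\label{far}
\ln\pi_{ab}=-\int_{\mu_a}^{\lb_a}\!\int_{\mu_b}^{\lb_b}\frac{dt\,ds}{(t-s)^2},
\ee
and $t-s\ge\eta/2$ in the integral. Weak-$*$ convergence of the $\zeta_A$ implies weak-$*$ convergence
of the products $\zeta_A(s)\zeta_B(t)$. Hence the sum of (\ref{far}) over these pairs converges to
$-\mathcal E_\eta+O(\eta)$, where
\[
\mathcal E_\eta=\iint_{s<E<t,\ \max(E-s,\,t-E)>\eta}\frac{\zeta(s)\zeta(t)}{(t-s)^2}\,ds\,dt .
\]
Since $\zeta$ is smooth at $E$, the limit
$\mathcal E=\lim_{\eta\to0}(\mathcal E_\eta+\beta^2\ln\eta)$ exists.

Suppose that $a$ and $b$ are both near, and let $m=b-a$. The four levels lie within $O(m/L)$ of $E$,
so (\ref{loc}) gives
\be\label{near}
\pi_{ab}=1-\frac{\beta^2+O(m/L)}{m^2}.
\ee
If $m\ne\beta$, then $\ln|\pi_{ab}|=\ln|1-\beta^2/m^2|+O(1/(mL))$. There are at most $m$ pairs for
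each $m<2M$, so these errors add up to $O(\eta)$.

Assume first that $\beta\notin\mathbb Z$. By Cauchy's formula, the product of $1-\beta^2/m^2$ over the
near pairs equals $D_M^2/D_{2M}$. Using (\ref{FH}), and letting $L\to\infty$ and then $\eta\to0$, we
obtain
\be\label{Pi}
\Pi=|G(1+\beta)G(1-\beta)|\,e^{-\mathcal E}\left(\frac L{4\pi\sqrt E}\right)^{-\beta^2}(1+o(1)).
\ee

To treat $\cF$, write $F(z)=F_*(z)\prod(z-z_0)$. The product runs over the zeros of $F$ in $[z_*,E]$,
with multiplicity, and $F_*$ has no zeros on this interval. The contribution of $F_*$ to $\cF$ tends to
$\exp(-\int_{z_*}^E\zeta F_*'/F_*)$. A zero $z_0<E$ contributes $|\om(z_0)(z_0-z_*)^{-n}|$. By
(\ref{Wr}), the solutions $\phi(r,z_0)$ and $\psi(r,z_0)$ are proportional for $r\ge R$. So
$\om(z_0)\Om(z_0)$ is a nonzero constant independent of $L$, and $\om(z_0)$ has a nonzero limit by
Lemma \ref{conv}. By (\ref{phase}) and (\ref{Wr}), near $E$ the function $F$ is $\sin\pi\zeta$ times an
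analytic function without zeros. Thus $F(E)\ne0$, and the lemma is proved for $\beta\notin\mathbb Z$.

Now let $\beta$ be an integer. Then $F$ and $\zeta-\beta$ vanish at $E$ to the same order
$\kappa\ge1$. We shift the representation once more, and pair $\lb_a$ with $\mu_{a+\beta}$. For near
levels, (\ref{loc}) gives $\cN(\lb_a)-\cN(\mu_{a+\beta})=\zeta(\mu_{a+\beta})-\beta$. Hence
\be\label{pair}
\lb_a-\mu_{a+\beta}=O\bigl(|E-\mu_{a+\beta}|/L\bigr),\qquad
\frac{E-\mu_{a+\beta}}{E-\lb_a}=1+O(1/L).
\ee
There are $\beta$ pairs with $m=\beta$, namely $b=a+\beta$ with $-\beta<a\le0$. For them,
\[
|\pi_{ab}|=\frac2\beta\,|\zeta(\mu_b)-\beta|\,(1+o(1))=c\,|E-\lb_a|^\kappa(1+o(1)),\qquad c>0 .
\]
Over the other near pairs, the product of $|1-\beta^2/m^2|$ is $c'M^{-\beta^2}(1+o(1))$ with $c'>0$.
This is because $\ln(1-\beta^2/m^2)=-\beta^2/m^2+O(m^{-4})$, while the sum of $m^{-2}$ over the near
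pairs is $\ln M+\mathrm{const}+o(1)$. As before, we conclude that
\be\label{Piint}
\Pi=c''L^{-\beta^2}\prod_{-\beta<a\le0}|E-\lb_a|^\kappa\,(1+o(1)),\qquad c''>0 .
\ee
The zero at $E$ contributes to $\cF$ the $\kappa$-th power of the modulus of
\[
\prod_{a\le0}\frac{E-\mu_a}{E-\lb_a}=
\frac{(E-z_*)^\beta}{\prod_{-\beta<a\le0}(E-\lb_a)}\ \prod_{a\le-\beta}\frac{E-\mu_{a+\beta}}{E-\lb_a},
\]
where the list of the $\lb_a$ has been extended by $\beta$ more copies of $z_*$. In the last product, the
near factors give $e^{O(\eta)}$ by (\ref{pair}), and the far factors converge. So this product tends to
$\exp\int_{z_*}^E(\zeta(s)-\beta)(E-s)^{-1}ds$. The factors $E-\lb_a$, $-\beta<a\le0$, cancel against
(\ref{Piint}). The rest of $\cF$ is treated as before.
\end{proof}

It remains to show that $\det(I+K)\ne0$, where $K=K_0$. This is the purpose of the weight $w$.

\begin{lemma}\label{sign}
If $\|w_\pm\|_\infty<1$, then $\det\cA_{w_+}\det\cA_{w_-}\ge0$.
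\end{lemma}

\begin{proof}
The determinant $\det(\psi_k(r_l))_{k,l\le N_2}$ does not change sign on the chamber
$0<r_1<\cdots<r_{N_2}<L$. Indeed, up to a factor it is the only minimizer of the energy among normalized
antisymmetric functions. Taking its modulus on the chamber and extending antisymmetrically gives
another minimizer. The same holds for the $\phi_j$.

By symmetry we may assume $n\ge0$. By (\ref{Volt}),
\[
u(r,z)=\sum_{\alpha<n}z^\alpha r^{2\alpha}\bigl(c_\alpha+O(r^2)\bigr)+O(r^{2n}),\qquad c_\alpha\ne0,
\]
where the terms $O(r^2)$ do not depend on $z$. Put the first $n$ points at
$\epsilon,2\epsilon,\dots,n\epsilon$, and let $\epsilon\to0$. Suitable combinations of the
corresponding rows converge to the rows $(\mu_k^\alpha)_k$. Hence the determinant
$W(r_1,\dots,r_{N_1})$ with rows $(\psi_k(r_l))_k$ and $(\mu_k^\alpha)_k$ does not change sign for
ordered $r_l$ either. The lemma follows from the identity
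\[
\det\cA_w=\int_{r_1<\cdots<r_{N_1}}\det(\phi_j(r_l))\,W(r_1,\dots,r_{N_1})
\prod_l(1+w(r_l))\,dr_l . \qedhere
\]
\end{proof}

\begin{lemma}\label{nonzero}
In the setting of Lemma \ref{conv}, $\det(I+K)\ne0$.
\end{lemma}

\begin{proof}
The operators $K_w$ have real analytic kernels and are of trace class on $L^2(|\sigma|)$. Suppose that
$I+K$ has a kernel of dimension $h\ge1$. Choose real bases $y_1,\dots,y_h$ of this kernel and
$x_1,\dots,x_h$ of the kernel of the transposed operator. For $x$ and $y$ in the respective kernels, set
\[
\hat x(t)=\int\frac{x(\mu)\,d\sigma(\mu)}{t-\mu},\qquad
\tilde x(r)=\frac1{2\pi i}\oint_\Sigma\phi(r,t)\,\om_\infty(t)\hat x(t)\,dt,
\]
and define $\hat y$ in the same way, with
\[
\tilde y(r)=\int\psi(r,\mu)y(\mu)\,d\sigma(\mu)=\frac1{2\pi i}\oint_\Sigma\psi(r,t)\hat y(t)\,dt .
\]
By (\ref{K}), $\int x\,(K_w-K)y\,d\sigma=\int w\tilde x\tilde y\,dr$. Taking the Schur complement with
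respect to the kernel and the cokernel, we find
\be\label{Schur}
\det(I+K_{\epsilon w})=c\,\epsilon^h\det\left(\int w\,\tilde x_j\tilde y_k\,dr\right)_{j,k=1}^h
+O(\epsilon^{h+1}),
\ee
where $c\ne0$ is real and independent of $w$.

We claim that $\tilde x\equiv0$ on $(R,R+1)$ implies $x=0$. Applying the differential expression in
(\ref{eq}) repeatedly gives
\[
\oint_\Sigma t^l\phi(r,t)\,\om_\infty(t)\hat x(t)\,dt=0,\qquad l\ge0,\quad R<r<R+1 .
\]
Therefore $\phi(r,\cdot)\,\om_\infty\hat x$ extends holomorphically inside $\Sigma$. The functions
$\phi(r,\cdot)$, $R<r<R+1$, have no common zero, so $P=\om_\infty\hat x$ is entire. Since
$P(t)=O(t^{n-1})$ at infinity, $P$ is a polynomial of degree less than $n$.

If $n\le0$, then $P=0$, and so $x=0$. If $n>0$, formula (\ref{pf}) with $Q=P$ gives, in the limit,
$\int FP\,(t-\mu)^{-1}d\sigma(\mu)=P/\om_\infty=\hat x$. Thus $x=FP$ almost everywhere with respect to
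$\sigma$. On the other hand, the equation satisfied by $x$ reads
\[
x(\mu')=-\frac1{2\pi i}\oint_\Sigma P(t)\,\frac{1-F(t,\mu')}{t-\mu'}\,dt=(F(\mu')-1)P(\mu').
\]
Hence $P=0$ almost everywhere, and again $x=0$. This proves the claim. In the same way,
$\tilde y\equiv0$ on $(R,R+1)$ makes $\hat y$ an entire function vanishing at infinity, so $y=0$.

Consequently $\det(\tilde x_j(r_l))$ and $\det(\tilde y_k(r_l))$ are not identically zero on
$(R,R+1)^h$. Both are real analytic there, so at some point $(r_1,\dots,r_h)$ neither vanishes. Let
$w_l$ be a narrow bump of integral $1$ at $r_l$, and let $w_\pm=\pm w_1+w_2+\cdots+w_h$. For $w=w_\pm$,
the determinant on the right of (\ref{Schur}) is close to
$\pm\det(\tilde x_j(r_l))\det(\tilde y_k(r_l))$. Hence
\[
\det(I+K_{\epsilon w_+})\det(I+K_{\epsilon w_-})<0
\]
for small $\epsilon>0$. By Lemmas \ref{exact}, \ref{conv} and \ref{sign}, this product is a limit of
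nonnegative numbers. This is a contradiction.
\end{proof}

Theorem \ref{chan} now follows from (\ref{fact}) and Lemmas \ref{conv}, \ref{prod} and \ref{nonzero}.

\begin{remark}
The proof gives a formula for the constant. For example, let $n=0$, order the operators so that
$\beta\ge0$, and suppose that $F$ has no zeros on $[z_*,E]$. Then, by (\ref{Pi}),
\[
C_0=|G(1+\beta)G(1-\beta)|\,(4\pi\sqrt E)^{\beta^2}
\exp\left(-\mathcal E-\int_{z_*}^E\xi\,\frac{F'}F\,dt\right)\det(I+K)^2 .
\]
\end{remark}

For $d\ge2$, the number of occupied channels grows with $L$. To pass to Theorem \ref{main} we therefore
need an estimate which is uniform in $\nu$. We return to $V_1=0$, $V_2=V$, $n=0$, and to the original
numbering of the levels by $j,k$.

\begin{lemma}\label{high}
Let $N=\#\{j:\lb_j\le E\}$ and $\beta=\delta(E)/\pi$. There are $\nu_0$, $L_0$, $C$ such that, for all
$\nu\ge\nu_0$ and $L\ge L_0$,
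\[
|\beta|\le Ce^{-\nu},\qquad \bigl|\ln S_N^2+\beta^2\ln L\bigr|\le Ce^{-\nu}.
\]
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $\nu$ or $L$. Put $\tau=e^{-2\nu}$ and
$E'=E+2\|V\|_\infty+1$. The estimates up to (\ref{delta}) hold uniformly for the potentials $gV$,
$0\le g\le1$.

By (\ref{Volt}), $u=1+O(1/\nu)$ for $r$ and $z$ in bounded sets. In particular,
$F(t,s)=O(R^{2\nu}/\nu)$ on bounded sets. Bessel's inequality for the indicator of $[eR,eR+1]$ gives
\be\label{mass}
\sum_{\mu_k\le E'}\|\psi_k\|^{-2}\le C\tau R^{-2\nu}.
\ee
Since $d\mu_k/dg=\|\psi_k\|^{-2}\int V\psi_k^2\,dr$, it follows that
\be\label{shift}
\sum_{\lb_k\le E'-\|V\|_\infty}|\mu_k-\lb_k|\le C\tau .
\ee
For $t$ in a complex neighborhood of $E$ and $r\ge R$, write
\[
\phi=A\sqrt r\,J_\nu(r\sqrt t),\qquad \psi=A\sqrt r\,(c_1J_\nu-c_2Y_\nu)(r\sqrt t),\qquad
A=\Gamma(\nu+1)(2/\sqrt t)^\nu .
\]
Here $A^{-2}=O(\tau R^{-2\nu})$, and (\ref{Wr}) gives $c_2=-\pi F/(2A^2)=O(\tau)$. At $r=R$ we have
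\[
c_1=\frac\psi\phi-\frac{\pi R}2\,\frac{FJ_\nu Y_\nu}{\phi^2}=1+O(1/\nu),
\]
because $J_\nu Y_\nu$ is bounded as $\nu\to\infty$ when the argument stays in a compact subset of the
right half-plane. By continuity in $g$, $\delta=\arctan(c_2/c_1)$. Cauchy's estimate now gives
\be\label{delta}
|\delta(t)|+|\delta'(t)|\le C\tau\qquad\text{for $t$ near $E$.}
\ee

Suppose first that $\nu>\sqrt L$. If $N=0$, then $S_N=1$ and (\ref{delta}) suffices. Let $N\ge1$. By
(\ref{theta}), $\lb_{N+1}-\lb_N\ge\pi^2/L^2$. If $\lb_{N+1}\le E'-\|V\|_\infty$, then (\ref{shift}) gives
$\mu_{N+1}-\lb_N\ge L^{-2}$. Otherwise $\mu_{N+1}-\lb_N\ge1$. By (\ref{Green}) and (\ref{mass}) with
$g=0$,
\[
0\le1-S_N^2\le\sum_{j\le N<k}\frac{\langle\phi_j,\psi_k\rangle^2}{\|\phi_j\|^2\|\psi_k\|^2}
\le L^4\sum_{j\le N}\frac{\|V\phi_j\|^2}{\|\phi_j\|^2}\le C\nu^8\tau .
\]
Together with (\ref{delta}), this proves the lemma in this case.

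Now suppose that $\nu\le\sqrt L$, and fix a small $\eta$. By (\ref{theta}) and (\ref{delta}), the
relations (\ref{loc}) hold uniformly in $\nu$. Apply Lemma \ref{exact} to both orderings of the
operators, and take the geometric mean of the two formulas. The values of $F$ in $\cP$ cancel, and we
get
\be\label{sym}
S_N^2=\Pi\,\bigl|\det(I+K_L)\det(I+K_L')\bigr| ,
\ee
where $K'_L$ corresponds to the opposite ordering.

By (\ref{far}), (\ref{shift}) and the bound on $\xi_L$, the pairs with a far index contribute $O(\tau)$
to $\ln\Pi$. For near pairs, (\ref{delta}) improves the term $O(m/L)$ in (\ref{near}) to
$O(\tau^2m/L)$. Hence
\be\label{Pihigh}
\ln\Pi=-\beta^2\ln L+O(\tau).
\ee

It remains to estimate the two determinants. On $\Sigma$ and at $z_\circ$, both $\om$ and $1/\om$ are
bounded. Since $n=0$, the integral of $\om(t)/((t-\mu)(t-\mu'))$ over $\Sigma$ vanishes. So the kernel
of $K_L$ is $O(R^{2\nu})$. We have $\phi(r,z_\circ)\ge r^{\nu+1/2}$. Integrating
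$(\psi/\phi)'=F/\phi^2$ from $R$ to $L$ gives $\psi(L,z_\circ)/\phi(L,z_\circ)=1+O(1/\nu)$. Thus
$\Om(z_\circ)$ and its reciprocal are bounded.

For $1\le b\le M$ and $a\le0$ we have $|\lb_b-\mu_b|\le C\tau/L$ and
$\lb_b-\mu_a\ge c\min(b-a,M)/L$. For large $\nu$, (\ref{Had}) therefore gives
\[
|\Om(\mu_a)|\le C\quad(a\le-M),\qquad |\Om(\mu_a)|\le C\left(\frac L{1-a}\right)^{1/2}\quad(-M<a\le0).
\]
For a near level, integrating over $(L/2,L)$ and using (\ref{theta}) gives $\|\psi_k\|^2\ge cLA^2$.
Combining these bounds with (\ref{mass}), we see that $\sigma_L$ has total variation
$O(\tau R^{-2\nu})$. The Fredholm series then gives $\det(I+K_L)=1+O(\tau)$. The same estimates, with
$1/\Om(\lb_a)$ and $\|\phi_j\|$ in place of $\Om(\mu_a)$ and $\|\psi_k\|$, give
$\det(I+K_L')=1+O(\tau)$. The lemma follows from (\ref{sym}) and (\ref{Pihigh}). The excluded values of
$L$ are recovered by continuity.
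\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The numbers $d_\ell$ grow at most polynomially, so the series for $\gamma$ converges by Lemma
\ref{high}. We have
\[
\ln|\langle\Phi,\Psi\rangle|^2+\gamma\ln L=
\sum_\ell d_\ell\left(\ln S_{N_\ell}^2+\frac{\delta_\ell(E)^2}{\pi^2}\ln L\right).
\]
Each term has a finite limit by Theorem \ref{chan}. For large $\ell$, Lemma \ref{high} bounds the terms
by $Cd_\ell e^{-\ell}$, uniformly in $L$. By dominated convergence the sum has a finite limit, which is
$\ln C$ in (\ref{And}).
\end{proof}

\end{document}
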